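\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\logGm{\mathbf G_{\log}}
\def\Gm{\mathbf G_{\mathrm m}}
\def\gp{{\rm gp}}
\def\oM{\overline M\vphantom{M}}
\def\ord{\operatorname{ord}}
\def\End{\operatorname{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{warning}[theorem]{Warning}

\title[Liouville's theorem and rational curves in $\logGm$]{Liouville's theorem and rational curves in the logarithmic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ranganathan and Wise's description of the stack of genus~$0$ maps to the logarithmic multiplicative group. A logarithmic function without poles on a proper curve is constant, and the linear functions on smooth rational curves extend logarithmically to nodal ones. Every map is therefore locally a constant times a product of linear factors. The exact sequence, its smoothness, and its splitting are all read off from this factorization.
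\end{abstract}

\maketitle

\section{Introduction}

It takes two steps to factor a rational function in one variable. One removes the zeroes and poles by dividing by linear factors, and one applies Liouville's theorem to what is left. The purpose of this note is to show that \textit{the same two steps classify maps from genus~$0$ logarithmic curves to the logarithmic torus $\logGm$, over any base.} The classification is due to Ranganathan and Wise~\cite{RW}, who used it to explain the structure of spaces of rational curves in toric varieties~\cite{CMR,CS,R}. Their theorem is Theorem~\ref{thm:main} below, and their descriptions of the moduli spaces are Corollaries~\ref{cor:stable} and~\ref{cor:two}.

The proof in~\cite{RW} passes through the tropical curve. A map to $\logGm$ gives a piecewise linear function, which is shown to be balanced by computing an associated line bundle on each component. One solves the problem for balanced functions on a tree, and then lifts the solution by trivializing a line bundle of multidegree zero. Smoothness requires a separate obstruction calculation. The product decomposition requires one more input, namely an expression for the tangent line at a marking in terms of boundary divisors.

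None of these steps is needed here. Proposition~\ref{prop:liouville} says that a logarithmic function without poles is constant. Because it assumes only an inequality on the contact orders, it shows both that the contact orders determine a map up to translation and that they sum to zero. Proposition~\ref{prop:factors} says that the functions $z-z(x_i)$ on smooth rational curves are already logarithmic functions on the whole universal curve. Together they give a formula for every map, and the formula implies exactness, smoothness, and splitting at once. Beyond the definitions, the only logarithmic input is F.~Kato's description of logarithmic curves and their moduli. Section~\ref{sec:tori} treats the two-pointed case, by a direct calculation that does not use logarithmic modifications.

The ingredients have precedents. The constancy of a function whose contact orders all vanish is proved in~\cite[Section~3.4]{RW}, and for unmarked curves of any genus in~\cite{MW}. The use of an extremal component is borrowed from the usual maximum principle on a graph. The extension of units across a divisor as logarithmic functions is standard; see for instance~\cite[Section~3]{DPP}. On smooth curves the product of linear factors is classical, and it is used for toric targets in~\cite{R,Simms}. Our contribution is to combine the extension of this formula over the boundary with the one-sided constancy statement, so as to bypass the tropical and deformation-theoretic arguments.

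\section{Groundwork on logarithmic curves}

\subsection{Logarithmic functions}

Logarithmic schemes are fine and saturated, and are not assumed to be reduced, noetherian, or defined over a field. Unless we say otherwise, `locally' refers to the strict \'etale topology.

A \emph{logarithmic function} on $X$ is an element $\alpha$ of $\logGm(X)=\Gamma(X,M_X^\gp)$, or equivalently a map $X\to\logGm$. Its image in $\oM_X^\gp=M_X^\gp/\mathcal O_X^\ast$ is written $\overline\alpha$. We call $\alpha$ \emph{regular} where it lies in $M_X$ and a \emph{unit} where it lies in $\mathcal O_X^\ast$. Both conditions are open. A regular $\alpha$ has an underlying function $\varepsilon(\alpha)\in\mathcal O_X$. By the definition of a logarithmic structure, it is a unit exactly where $\varepsilon(\alpha)$ does not vanish.

\subsection{Local coordinates}

A logarithmic curve $\pi:C\to S$ is a proper, integral, logarithmically smooth morphism whose geometric fibers are reduced connected curves, together with an ordering $x_1,\dots,x_n$ of its markings. We recall its local structure from~\cite{FKato}; see also~\cite[Theorem~1.1]{GS}. The underlying family is a prestable curve. Let $s$ be a geometric point of $S$ and $p$ a closed point of $C_s$. Then $M_{C,p}$ is generated by the units, by $M_{S,s}$, and by:
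\begin{enumerate}
\item nothing more, if $p$ is smooth and unmarked, in which case $\pi$ is strict near $p$;
\item a local equation $u$ of the marking, if $p$ is marked, in which case $\oM_{C,p}=\oM_{S,s}\oplus\mathbf N\overline u$;
\item elements $u,v$ restricting to coordinates on the two branches, if $p$ is a node, in which case $uv=\delta$ for a nonunit $\delta\in M_{S,s}$.
\end{enumerate}
The germ at $p$ of a logarithmic function can therefore be written
\begin{equation}\label{eqn:local}
\alpha=c\,u^m w,\qquad c\in M_{S,s}^\gp,\quad m\in\mathbf Z,\quad w\in\mathcal O_{C,p}^\ast .
\end{equation}
In the first case the factor $u^m$ is absent, and in the third we may take $u$ to be the coordinate on either branch.

The exponent $m$ at $x_i$ is the $i$th \emph{contact order} of $\alpha$. The vector $\ord(\alpha)\in\mathbf Z^n$ of contact orders is additive in $\alpha$, locally constant on $S$, and compatible with base change. We say that $\alpha$ \emph{has no poles} if all of its contact orders are nonnegative.

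We say that $\alpha$ is \emph{constant} if it is pulled back from $S$. Locally on $S$, the map $\pi$ has a section through its strict locus, so $M_S^\gp\to\pi_\ast M_C^\gp$ is injective. In particular, constancy can be checked locally on $S$.

\subsection{The universal curve}\label{sec:universal}

The algebraic stack $\mathfrak M_{0,n}$ of prestable $n$-marked curves of genus~$0$ is smooth over $\mathbf Z$, and the singular curves form a normal crossings divisor. Give it the logarithmic structure of this divisor, and give its universal curve that of the singular fibers and the markings. With these structures it represents the stack of $n$-marked logarithmic curves of genus~$0$. This is proved in~\cite{FKato} for stable curves, and the prestable case follows by adding markings locally; see~\cite[Appendix~A]{GS}.

Let $B\to\mathfrak M_{0,n}$ be a strict smooth chart and $Y\to B$ the curve over it. Let $Y^\circ\subset Y$ be the complement of the Cartier divisor formed by the singular fibers and the markings, so that $M_Y$ is the sheaf of functions that are invertible on $Y^\circ$. Then
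\begin{equation}\label{eqn:units}
\logGm(Y)=\Gamma(Y^\circ,\mathcal O_Y^\ast).
\end{equation}
Indeed, if $f$ is a unit on $Y^\circ$ and $g$ is a local equation of the divisor, then for large $N$ the expression $f=(g^Nf)/g^N$ presents $f$ as a ratio of sections of $M_Y$.

\section{Functions on rational curves}

\subsection{Liouville's theorem}

The first step does not depend on the genus.

\begin{proposition}\label{prop:liouville}
On a logarithmic curve $\pi:C\to S$, a logarithmic function $\alpha$ with no poles is constant.
\end{proposition}

\begin{proof}
We work near a geometric point $s$ of $S$. At the generic point of a component $D$ of $C_s$, the section $\overline\alpha$ has a value $h(D)\in\oM_{S,s}^\gp$. This group is partially ordered by the sharp monoid $\oM_{S,s}$. Choose a minimal element among the finitely many values $h(D)$, and divide $\alpha$ by a lift of it to $M_{S,s}^\gp$. Now some component has $h=0$ and none has $h<0$.

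We claim that if $h(D)=0$ then $\alpha$ is a unit at every point of $D$. At a closed point of $D$, write $\alpha$ as in~\eqref{eqn:local}, with $u$ a coordinate along $D$. Since $\overline c=h(D)=0$, the factor $c$ is a unit. At a marking we have $m\geq0$ by hypothesis. At a node we also have $m\geq0$, because $h$ takes the value $m\overline\delta$ on the other branch and $\overline\delta>0$. Thus $\alpha$ is regular along $D$. The function $\varepsilon(\alpha)|_D$ is constant because $D$ is a proper integral curve, and it is nonzero because $h(D)=0$. This proves the claim.

By the claim, every component meeting $D$ has $h=0$ as well. As $C_s$ is connected, $\alpha$ is a unit along all of $C_s$. As $\pi$ is proper, we may shrink $S$ so that $\alpha$ is a unit on $C$. Finally, $\pi_\ast\mathcal O_C^\ast=\mathcal O_S^\ast$, because $\pi_\ast\mathcal O_C=\mathcal O_S$ for any proper, flat, finitely presented morphism with reduced and connected geometric fibers~\cite[Tag~0E0L]{Stacks}.
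\end{proof}

\subsection{Linear factors}

Let $e_1,\dots,e_n$ be the standard basis of $\mathbf Z^n$.

\begin{proposition}\label{prop:factors}
Let $C\to S$ be a logarithmic curve of genus~$0$ with $n\geq2$ markings. Locally on $S$, there are logarithmic functions $f_1,\dots,f_{n-1}$ on $C$ with $\ord(f_i)=e_i-e_n$. If $n\geq3$, such functions exist globally on the universal curve over $\mathfrak M_{0,n}$.
\end{proposition}

\begin{proof}
Locally, $C$ is pulled back from a family $Y\to B$ as in Section~\ref{sec:universal}, so it suffices to treat $Y$. Choose a section $y$ of the underlying curve that is disjoint from $x_1$ and $x_n$. If $n\geq3$ we take $y=x_2$, and if $n=2$ such a section exists after an \'etale cover of $B$.

Over the dense open subset of $B$ where the fibers are smooth, there is a unique coordinate $z$ identifying the curve with $\mathbf P^1$ and sending $x_1,y,x_n$ to $0,1,\infty$. Set
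\[
f_i=z-z(x_i),\qquad 1\leq i<n.
\]
This is a unit on $Y^\circ$, hence a logarithmic function on $Y$ by~\eqref{eqn:units}. Its contact orders are $e_i-e_n$ over a dense subset of $B$, and therefore everywhere, since they are locally constant. For $n\geq3$ no choice was made, so the $f_i$ agree on overlaps of charts and descend to the universal curve.
\end{proof}

\subsection{Factorization}

Let $\mathfrak M_{0,n}(\logGm)$ be the stack of pairs $(C/S,\alpha)$, where $C$ is an $n$-marked logarithmic curve of genus~$0$ and $\alpha\in\logGm(C)$. It is a sheaf of abelian groups on the big strict \'etale site of $\mathfrak M_{0,n}$. Write $\mathbf Z_0^n$ for the kernel of the sum $\mathbf Z^n\to\mathbf Z$. As these sheaves need not be representable, smoothness is understood, as in~\cite{RW}, through the infinitesimal criterion: lifts along strict square-zero extensions exist locally.

\begin{theorem}[{\cite[Theorem~4 and Corollary~6]{RW}}]\label{thm:main}
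For every $n\geq0$, the constants and the contact orders form an exact sequence of sheaves over $\mathfrak M_{0,n}$,
\begin{equation}\label{eqn:main}
0\to\logGm\to\mathfrak M_{0,n}(\logGm)\xrightarrow{\ \ord\ }\mathbf Z_0^n\to0,
\end{equation}
in which $\ord$ is smooth. For $n\geq3$ the sequence splits, and
\[
\mathfrak M_{0,n}(\logGm)\simeq\mathfrak M_{0,n}\times\logGm\times\mathbf Z_0^n .
\]
\end{theorem}

\begin{proof}
Fix $C\to S$ and, working locally on $S$, choose $f_i$ as in Proposition~\ref{prop:factors}. For $a\in\mathbf Z^n$ put $f^a=\prod_{i<n}f_i^{a_i}$, the product being empty if $n\leq1$.

Suppose that $\ord(\alpha)=a$. The contact orders of $\alpha/f^a$ all vanish, except possibly the last, which is $\sum a_i$. Hence either $\alpha/f^a$ or its inverse has no poles. By Proposition~\ref{prop:liouville} it is constant, and in particular $\sum a_i=0$. Conversely, $\ord(f^a)=a$ for every $a\in\mathbf Z_0^n$. The same reasoning applies after any base change, so
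\begin{equation}\label{eqn:formula}
(c,a)\longmapsto c\prod_{i<n}f_i^{a_i}
\end{equation}
is an isomorphism over $S$ from $\logGm\times\mathbf Z_0^n$ to $\mathfrak M_{0,n}(\logGm)$, carrying the second projection to $\ord$. This proves exactness. For $n\geq3$ the $f_i$ are defined over all of $\mathfrak M_{0,n}$, and so is the isomorphism.

The projection is smooth because $\logGm$ is. Indeed, for a strict square-zero extension $T\subset T'$, the map $M_{T'}^\gp\to M_T^\gp$ is surjective on units and bijective modulo units, hence surjective.
\end{proof}

For $a\in\mathbf Z_0^n$, let $\mathfrak M_a(\logGm)$ be the substack where $\ord=a$. The theorem says that it is a $\logGm$-torsor over $\mathfrak M_{0,n}$.

\begin{corollary}[{\cite[Corollary~5]{RW}}]
If $a_i=0$, then evaluation at $x_i$ identifies $\mathfrak M_a(\logGm)$ with $\mathfrak M_{0,n}\times\logGm$.
\end{corollary}

\begin{proof}
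By~\eqref{eqn:local}, a function with $i$th contact order zero lies in $(\pi^\ast M_S)^\gp$ near $x_i$, so it restricts along $x_i$ to a section of $M_S^\gp$. This is an equivariant map from the torsor to $\logGm$, and therefore a trivialization.
\end{proof}

\subsection{Stable maps}

Following~\cite[Section~1]{RUK}, we call a map to $\logGm$ \emph{stable} if its source curve is stable. Let $\mathcal M_a(\logGm)\subset\mathfrak M_a(\logGm)$ be the stable locus.

\begin{corollary}[{\cite[Corollary~8]{RW}}]\label{cor:stable}
Let $a\in\mathbf Z_0^n$. The stack $\mathcal M_a(\logGm)$ is empty for $n\leq1$, and for $n\geq3$ we have
\[
\mathcal M_a(\logGm)\simeq\overline{\mathcal M}_{0,n}\times\logGm .
\]
\end{corollary}

\begin{proof}
For $n\leq1$ there are no stable curves. For $n\geq3$, restrict~\eqref{eqn:formula} to $\overline{\mathcal M}_{0,n}$.
\end{proof}

\begin{warning}
In~\cite{RW}, stability asks for three special points on each component where the map is constant. To obtain $\overline{\mathcal M}_{0,n}$, one must count a two-pointed component as contracted even when the map has nonzero order at its special points. The theorem also settles the other reading, in which `constant' means pulled back from the base. For $n\leq1$ every map is constant, so the stable locus is again empty. For $n\geq3$ the condition is invariant under translation, so the stable locus is $\mathfrak U_a\times\logGm$, where $\mathfrak U_a\subset\mathfrak M_{0,n}$ consists of the curves on which $f^a$ satisfies the condition. If $a\neq0$ then $\mathfrak U_a$ is larger than $\overline{\mathcal M}_{0,n}$, as one sees by bubbling off a marking with nonzero contact order.
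\end{warning}

\section{Functions on the logarithmic torus}\label{sec:tori}

When $n=2$, Ranganathan and Wise replace the source curve with a $\logGm$-torsor. The logarithmic functions on such a torsor can be found using homogeneous coordinates. Let $t$ be the tautological logarithmic function on $\logGm$.

\begin{proposition}[{\cite[Proposition~10 and Corollary~11]{RW}}]\label{prop:self}
Every map $\beta:S\times\logGm\to\logGm$ equals $c\,t^r$ for a unique $c\in\logGm(S)$ and a unique locally constant $r:S\to\mathbf Z$. In particular, $\End(\logGm)=\mathbf Z$.
\end{proposition}

\begin{proof}
Let $A=S\times\mathbf A^2$, where $\mathbf A^2$ has coordinates $u,v$ and its toric logarithmic structure. An $S$-morphism $T\to A$ is a pair of sections of $M_T$, and every section of $M_T^\gp$ is locally the ratio of such a pair. Hence $\beta$ is determined by the logarithmic function $\gamma=\beta(u/v)$ on $A$.

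The sheaf $\oM_A^\gp$ is the direct sum of the pullback of $\oM_S^\gp$ and a copy of $\mathbf Z$ on each axis. The plane and its axes have connected geometric fibers over $S$, so each of the three components of $\overline\gamma$ is the pullback of its restriction to the origin. Locally on $S$, we can therefore write
\[
\gamma=c\,u^rv^{r'}g(u,v),\qquad c\in\logGm(S),\quad r,r'\in\mathbf Z,\quad g\in\mathcal O_S[u,v]^\ast .
\]
The ratio $u/v$ is invariant under scaling by $\Gm$, so
\[
\lambda^{r+r'}g(\lambda u,\lambda v)=g(u,v)\qquad\text{in }\mathcal O_S[\lambda^{\pm1},u,v].
\]
Since $g(0,0)$ is a unit, setting $u=v=0$ gives $r+r'=0$. Comparing powers of $\lambda$ then gives $g=g(0,0)$. Absorbing this unit into $c$, we find $\gamma=c\,(u/v)^r$, and so $\beta=c\,t^r$.

The expression is unique, because $c=\beta(1)$ and $r$ is the coefficient of $\overline u$ in $\overline\gamma$. The local expressions therefore glue. Finally, $c\,t^r$ is a homomorphism exactly when $c=1$.
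\end{proof}

The last statement requires extracting roots of logarithmic functions, so we take torsors and classifying stacks in the Kummer logarithmic flat topology. In that topology $\logGm$ is a sheaf, and for $r\neq0$ its $r$th power map is surjective with kernel $\mu_{|r|}$ \cite[Theorem~3.2 and Section~4]{KKato}.

\begin{corollary}[{\cite[Corollary~12]{RW}}]\label{cor:two}
The stack of pairs consisting of a $\logGm$-torsor $P$ and a map $P\to\logGm$ is isomorphic to
\[
(\logGm\times\mathrm B\logGm)\ \amalg\ \coprod_{r\neq0}\mathrm B\mu_{|r|}.
\]
\end{corollary}

\begin{proof}
Once $P$ is trivialized, the map is a pair $(c,r)$, by Proposition~\ref{prop:self}. Changing the trivialization by $\lambda\in\logGm$ replaces $c$ with $\lambda^rc$. The stack is therefore the disjoint union, over $r\in\mathbf Z$, of the quotients $[\logGm/\logGm]$ by these actions. For $r=0$ the action is trivial, and for $r\neq0$ it is transitive with stabilizer $\mu_{|r|}$.
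\end{proof}

\end{document}
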